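\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[all]{xy}
\usepackage{fullpage}
\usepackage{paralist}

\newcommand{\simp}{\Delta^{\circ}}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\s}{\mathbf{s}}
\newcommand{\D}{\mathrm{D}}
\newcommand{\N}{\mathrm{N}}
\newcommand{\Rel}{\mathcal{R}el\mathcal{C}at}
\newcommand{\hocolim}{\mathtt{hocolim}}
\newcommand{\colim}{\mathtt{colim}}
\newcommand{\dto}{\dashrightarrow}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Nat}{Nat}
\DeclareMathOperator{\Ex}{Ex}
\DeclareMathOperator{\sd}{sd}
\DeclareMathOperator{\dec}{dec}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lema}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{definition}
\newtheorem{obs}[thm]{Remark}
\newtheorem{defi}[thm]{Definition}

\begin{document}

\title{Realizable homotopy colimits from cofinality}
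\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give short proofs of two theorems of Rodr\'iguez Gonz\'alez. The first characterizes, when coproducts are exact, the relative categories having realizable homotopy colimits that satisfy cofinality. The second says that the Bousfield-Kan formula is a realizable homotopy colimit in every model category, and hence an absolute left derived functor of the colimit. Both proofs rest on one observation: the composite in the difficult triangle identity is idempotent, and it is the cofinality morphism of the identity functor. Adjointness and cofinality are therefore proved together, by checking that a single map is a weak equivalence.
\end{abstract}

\maketitle

\renewcommand{\contentsname}{Table of Contents.}
\tableofcontents

\section*{Introduction.}

A homotopy colimit can be given by a formula, such as that of Bousfield and Kan (\cite{BK}, \cite{H}), or by a universal property. To compare the two, Rodr\'iguez Gonz\'alez introduced in \cite{RG} the \textit{realizable homotopy colimits}, which are the left adjoints of the constant diagram functors in a 2-category $\Rel$ of relative categories. The purpose of this paper is to give simpler proofs of the two main results of that work, Theorems 4.1 and 5.1 of its arXiv version.\\[0.2cm]
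\textbf{Theorem \ref{characterization}.}
\textit{For a relative category $(\mc{C},\mc{W})$ closed by coproducts, each of these conditions implies the other.
\begin{compactitem}
\item[\textbf{i.}] Realizable homotopy colimits of all small shapes exist, and are invariant under homotopy right cofinal functors.
\item[\textbf{ii.}] There is a simplicial descent structure $(\s,\mu,\lambda)$ on $(\mc{C},\mc{W})$.
\end{compactitem}
In that case $\hocolim_I$ is canonically isomorphic in $\Rel$ to $\s\amalg^I$, the simplicial replacement followed by $\s$.}\\[0.2cm]
\textbf{Theorem \ref{BK}.}
\textit{In every model category, the corrected Bousfield-Kan formula
$$X\longmapsto \int^i \widetilde{QX}(i)\otimes \N(i/I)^{\circ}$$
defines realizable homotopy colimits, and they are invariant under homotopy right cofinal functors.}\\[0.2cm]
\indent In both settings the candidate $H_I$ for the homotopy colimit has a natural unit $\beta_I$ and counit $\alpha_I$, and one triangle identity holds by construction. Two things remain to be shown: the other triangle identity, and the invertibility of
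$$h(f)=\alpha_I H_J\circ H_I f^{\ast}\beta_J$$
for each homotopy right cofinal $f:I\to J$. Our point is that the second implies the first. The formula for $h(f)$ makes sense before any adjunction is known, and the missing identity reads $h(1_I)=1$. By a remark of Par\'e $h(1_I)$ is idempotent, so it is enough that it be invertible. An equality between zigzags of natural transformations is thus replaced by the statement that one natural map is a weak equivalence, which can be checked one diagram at a time.

The proof in \cite{RG} first treats Voevodsky's $\Delta$-closed classes. It proves cofinality there, using a structure of Brown category. It then proves the triangle identity with Illusie's homotopy between the two augmentations of the decalage, uses that homotopy again to identify $h(f)$, and transports the results along an equivalence. For model categories it goes on to verify the descent axioms with function complexes, and to compare $\s\amalg^I$ with the Bousfield-Kan formula. Here the criterion above is applied directly in $\mc{C}$, and directly in the model category. The proof of Theorem \ref{BK} is independent of Theorem \ref{characterization}, and it yields the cofinality theorem \cite[19.6.7]{H}, which is an input in \cite{RG}.

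That the Bousfield-Kan formula derives the colimit (Corollary \ref{derivedBK}) was proved for simplicial model categories by Shulman \cite{S} and Gambino \cite{Ga}, and for combinatorial ones by Arkhipov and {\O}rsted \cite{AO}. The closest work is that of Arakawa \cite{A}, who reproves it for all model categories by way of fat bar constructions and a reduction to the simplicial case. We need neither step.

The individual tools are known. The unit comes from the usual bar resolution of a diagram (\cite{Du}, \cite{S}), as in \cite{RG}. The bisimplicial object that computes $h(f)$ is the one of the classical cofinality argument \cite[XI.9]{BK}. Lemma \ref{rows} and Proposition \ref{simple} are results of \cite{R}, and the implication \textbf{i}$\,\Rightarrow\,$\textbf{ii}, which is formal, follows the lines of \cite{RG}. All of these are proved below; from \cite{R} and \cite{RG} we quote only definitions.

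\section{Simplicial preliminaries.}

\subsection{Simplicial and bisimplicial objects.}\mbox{}\\[0.2cm]
\indent Let $\mc{C}$ be a category with coproducts. We write $\simp\mc{C}$ for its simplicial objects and $c:\mc{C}\to\simp\mc{C}$ for the constant functor. A bisimplicial object $Z$ has \textit{rows} $Z_{n,\cdot}$, \textit{columns} $Z_{\cdot,m}$ and \textit{diagonal} $\D Z$. For $X$ in $\simp\mc{C}$ put $(X\times\Delta)_{n,m}=X_n$ and $(\Delta\times X)_{n,m}=X_m$.

If $K$ is a simplicial set, let $(X\otimes K)_n=\coprod_{K_n}X_n$, and let $A\otimes K=cA\otimes K$ for $A$ in $\mc{C}$. The maps $X\otimes\Delta[1]\to Y$ generate the equivalence relation of homotopy, to which the term \textit{homotopy equivalence} refers. An augmentation $X\to cA$ with an extra degeneracy is a homotopy equivalence. So is $\N(I)\to\Delta[0]$, where $\N$ is the nerve, if $I$ has an initial or a terminal object.

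The \textit{decalage} of $X$ is the bisimplicial object $(\dec X)_{n,m}=X_{n+1+m}$ obtained by composing $X$ with the ordinal sum. The inclusions of the two summands give natural maps
\begin{equation}\label{dec}
X\times\Delta\xleftarrow{\ a\ }\dec X\xrightarrow{\ b\ }\Delta\times X .
\end{equation}
The rows of $a$ and the columns of $b$ are augmentations with an extra degeneracy, supplied by the degeneracies of $X$. If $X$ is constant then $a$ and $b$ are identities.

\subsection{Simplicial replacement and bar resolution.}\mbox{}\\[0.2cm]
\indent The \textit{simplicial replacement} $\amalg^J X$ of a small diagram $X:J\to\mc{C}$ and its \textit{bar resolution} $BX:J\to\simp\mc{C}$ are given by
$$\amalg^J_m X=\coprod_{j_0\to\cdots\to j_m}X(j_0),\qquad BX(j)_m=\coprod_{j_0\to\cdots\to j_m\to j}X(j_0).$$
Faces omit one $j_k$ and degeneracies repeat one; the face that omits $j_0$ applies $X(j_0\to j_1)$. There are maps
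\begin{equation}\label{bar}
cX(j)\xleftarrow{\ \rho\ }BX(j)\xrightarrow{\ \psi\ }\amalg^J X,
\end{equation}
natural in $j$ and $X$. Here $\rho$ applies $X(j_0\to j)$, and $\psi$ forgets the arrow $j_m\to j$. Appending $1_j$ to a chain is an extra degeneracy for $\rho$.

A simplicial set $K$ is \textit{weakly contractible} if $K\to\Delta[0]$ is a weak homotopy equivalence. A functor $f:I\to J$ is \textit{homotopy right cofinal} if the nerve $\N(j/f)$ of each undercategory is weakly contractible. Identity functors have this property.

\subsection{Weakly contractible simplicial sets.}\mbox{}\\[0.2cm]
\indent We recall Kan's functor $(\Ex K)_m=\Hom(\sd\Delta[m],K)$, where $\sd\Delta[m]$ is the nerve of the poset of nonempty subsets of $[m]$. The last vertex maps $\sd\Delta[m]\to\Delta[m]$ induce an inclusion $K\subset\Ex K$. The union $\Ex^{\infty}K$ of the iterates is a Kan complex weakly equivalent to $K$ (\cite{K}, \cite[III.4]{GJ}). Since $\Ex$ preserves products and $\Delta[1]\subset\Ex\Delta[1]$, it preserves homotopy equivalences.

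\begin{lema}\label{contractible}
Let $\mc{E}$ be a class of maps of simplicial sets that contains the homotopy equivalences, has the 2-out-of-3 property and is closed by coproducts. Assume that $\D F\in\mc{E}$ whenever all rows, or all columns, of a bisimplicial map $F$ are in $\mc{E}$. Then $K\to\Delta[0]$ is in $\mc{E}$ for every weakly contractible $K$.
\end{lema}

\begin{proof}
First, $K\to\Ex K$ is in $\mc{E}$ for any $K$, by a classical argument (cf.\ \cite[\S 3.1]{C}). Consider the square of bisimplicial sets
$$\xymatrix@R=16pt{\Hom(\Delta[m],K)\ar[r]\ar[d] & \Hom(\sd\Delta[m],K)\ar[d]\\
\Hom(\Delta[n]\times\Delta[m],K)\ar[r] & \Hom(\Delta[n]\times\sd\Delta[m],K).}$$
The rows of the vertical maps are $K\to K^{\Delta[n]}$ and its image under $\Ex$. The columns of the bottom map are $K^{\Delta[m]}\to K^{\sd\Delta[m]}$. All these are homotopy equivalences, because the exponents are nerves of posets with a greatest element. So three sides have their diagonal in $\mc{E}$. Hence so does the top side, whose diagonal is $K\to\Ex K$.

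Next put $K^r=\Ex^rK$ for $r\leq\infty$, and let $Z$ be the simplicial replacement of the diagram $r\mapsto K^r$ on the poset $\mathbb{N}$. We have bisimplicial maps
$$\N_n(\mathbb{N})\times K_m\longrightarrow Z_{n,m}=\coprod_{r_0\leq\cdots\leq r_n}K^{r_0}_m\longrightarrow K^{\infty}_m .$$
The rows of the first are coproducts of maps $K\to K^{r_0}$. The $m$-th column of the second is the coproduct, over $x\in K^\infty_m$, of the homotopy equivalences $\N(\{r\mid x\in K^r_m\})\to\Delta[0]$. Therefore $\N(\mathbb{N})\times K\to K^{\infty}$ is in $\mc{E}$. It factors through the projection to $K$, a homotopy equivalence, so $K\to K^\infty$ is in $\mc{E}$. Finally, if $K$ is weakly contractible then $K^{\infty}\to\Delta[0]$ is a weak equivalence of Kan complexes, hence a homotopy equivalence.
\end{proof}

\section{A criterion for realizable homotopy colimits.}

\subsection{Relative categories and realizable homotopy colimits.}\mbox{}\\[0.2cm]
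\indent We follow the conventions of \cite{RG}. A \textit{relative category} is a category $\mc{C}$ with a saturated class $\mc{W}$ of \textit{weak equivalences}: these are exactly the maps inverted by $\gamma:\mc{C}\to\mc{C}[\mc{W}^{-1}]$. It is \textit{closed by coproducts} if small coproducts exist and preserve weak equivalences. Functor categories carry the pointwise weak equivalences, and are formed in a larger universe when necessary. A functor is \textit{relative} if it preserves weak equivalences.

In the 2-category $\Rel$, the category of morphisms from $\mc{C}$ to $\mc{D}$ is the category of relative functors, localized at the pointwise weak equivalences. We draw its 2-cells as $F\dto G$. By saturation, a natural transformation between relative functors is invertible in $\Rel$ if and only if it is a pointwise weak equivalence. Both $\mc{C}\mapsto\mc{C}[\mc{W}^{-1}]$ and $\mc{C}\mapsto\mc{C}^I$ are 2-functors, so they preserve adjunctions.

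\begin{defi}
A \textit{realizable homotopy colimit} of shape $I$ is a left adjoint $H_I=\hocolim_I$ in $\Rel$ of the constant diagram functor $c_I:\mc{C}\to\mc{C}^I$. We denote its counit by $\alpha_I:H_Ic_I\dto 1$ and its unit by $\beta_I:1\dto c_IH_I$. Such homotopy colimits are \textit{invariant under homotopy right cofinal functors} if the transpose of $f^\ast\beta_J:f^\ast\dto c_IH_J$, namely
\begin{equation}\label{hf}
h(f)=\alpha_IH_J\circ H_If^{\ast}\beta_J\ :\ H_If^{\ast}\dto H_J,
\end{equation}
is invertible for every homotopy right cofinal $f:I\to J$.
\end{defi}

Left adjoints are unique up to a unique isomorphism compatible with units and counits, so this condition does not depend on their choice. Recall also that an adjunction $(H,G,\alpha,\beta)$ in any 2-category gives bijections
\begin{equation}\label{mates}
\Hom(F,TH)\cong\Hom(FG,T),\qquad \theta\mapsto T\alpha\circ\theta G,
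\end{equation}
with inverse $\sigma\mapsto\sigma H\circ F\beta$. In particular $h(f)$ is the only 2-cell such that
\begin{equation}\label{hfcounit}
\alpha_J\circ h(f)c_J=\alpha_I .
\end{equation}

\subsection{Cofinality implies adjointness.}\mbox{}\\[0.2cm]
\indent The next lemma is Par\'e's (\cite[Exercise IV.1.4]{ML}; see also \cite[Tag 02CX]{L}).

\begin{lema}\label{pare}
In a 2-category, let $\alpha:HG\to 1$ and $\beta:1\to GH$ satisfy $G\alpha\circ\beta G=1_G$. If $e=\alpha H\circ H\beta$ is invertible, then $(H,G,\alpha,\beta)$ is an adjunction.
\end{lema}

\begin{proof}
By the interchange law,
$$e\circ e=\alpha H\circ\alpha HGH\circ HGH\beta\circ H\beta=\alpha H\circ H(G\alpha\circ\beta G)H\circ H\beta=e .$$
An invertible idempotent is an identity.
\end{proof}

\begin{prop}\label{criterion}
Suppose given, for each small category $J$, a relative functor $H_J:\mc{C}^J\to\mc{C}$ and 2-cells $\alpha_J:H_Jc_J\dto 1$ and $\beta_J:1\dto c_JH_J$ such that
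\begin{compactitem}
\item[\textup{(a)}] $c_J\alpha_J\circ\beta_Jc_J=1$;
\item[\textup{(b)}] the 2-cell $h(f)$ defined by \eqref{hf} is invertible whenever $f$ is homotopy right cofinal.
\end{compactitem}
Then the $H_J$ are realizable homotopy colimits, invariant under homotopy right cofinal functors.
\end{prop}

\begin{proof}
Condition (b) for $f=1_J$ says that $\alpha_JH_J\circ H_J\beta_J$ is invertible, so Lemma \ref{pare} gives the adjunction. Invariance is then (b) itself.
\end{proof}

\subsection{Two consequences of adjointness.}

\begin{lema}\label{coproducts}
Let $(\mc{C},\mc{W})$ be closed by coproducts and let $H:\mc{C}^I\to\mc{C}$ be a realizable homotopy colimit. For each family of diagrams $(X^\omega)_{\omega\in\Omega}$, the canonical map $\kappa:\coprod_\omega HX^\omega\to H(\coprod_\omega X^\omega)$ is a weak equivalence.
\end{lema}

\begin{proof}
The coproduct functor $\Sigma$, of $\mc{C}$ or of $\mc{C}^I$, is relative. So it is left adjoint to $c_\Omega$ in $\Rel$, with unit the family $\iota$ of inclusions. Thus $\Sigma H^\Omega$ and $H\Sigma$ are both left adjoint to $c_I^\Omega c_\Omega=c_\Omega c_I$. The canonical isomorphism $\Sigma H^\Omega\dto H\Sigma$ is the transpose of the unit $c_\Omega\beta\Sigma\circ\iota=c_I^\Omega H^\Omega\iota\circ\beta^\Omega$ of $H\Sigma$. Transposing along $H^\Omega\dashv c_I^\Omega$ gives $H^\Omega\iota$, and transposing this along $\Sigma\dashv c_\Omega$ gives $\kappa$.
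\end{proof}

The link with derived functors is the following fact, noted in \cite[\S 2.3]{RG}.

\begin{prop}\label{derived}
Let $H:\mc{C}^I\to\mc{C}$ be a realizable homotopy colimit. If $\colim_I$ exists, the functor $\overline{H}$ induced by $H$ on localizations is its absolute left derived functor.
\end{prop}

\begin{proof}
Let $F$ and $T$ be functors from $\mc{C}^I[\mc{W}^{-1}]$ and $\mc{C}[\mc{W}^{-1}]$ to a common category. Using \eqref{mates} for $\overline{H}\dashv\overline{c}_I$, the universal property of $\gamma$, and \eqref{mates} for $\colim_I\dashv c_I$, we get
$$\Nat(F,T\overline{H})\cong\Nat(F\overline{c}_I,T)\cong\Nat(F\gamma c_I,T\gamma)\cong\Nat(F\gamma,T\gamma\,\colim_I).$$
These bijections are natural in $F$ and commute with postcomposition by functors. So $\overline{H}$ is a right Kan extension of $\gamma\,\colim_I$ along $\gamma$, preserved by every $T$.
\end{proof}

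\section{Characterization by simplicial descent.}

This section is devoted to the first main result. Simplicial descent structures are recalled in Definition \ref{descent}.

\begin{thm}\label{characterization}
For a relative category $(\mc{C},\mc{W})$ closed by coproducts, each of these conditions implies the other.
\begin{compactitem}
\item[\textbf{i.}] Realizable homotopy colimits of all small shapes exist, and are invariant under homotopy right cofinal functors.
\item[\textbf{ii.}] There is a simplicial descent structure $(\s,\mu,\lambda)$ on $(\mc{C},\mc{W})$.
\end{compactitem}
In that case $\hocolim_I$ is canonically isomorphic in $\Rel$ to $\s\amalg^I$, the simplicial replacement followed by $\s$.
\end{thm}

\subsection{Simple functors.}\mbox{}\\[0.2cm]
\indent A prime will denote the 2-functor $(-)^{\simp}$. Thus $c'X=X\times\Delta$, and for $\s:\simp\mc{C}\to\mc{C}$ the functor $\s':\simp\simp\mc{C}\to\simp\mc{C}$ applies $\s$ to each row. Note that $\s'(\Delta\times X)=c\s X$.

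\begin{defi}\label{descent}
A \textit{simplicial descent structure} consists of a \textit{simple functor} $\s:\simp\mc{C}\to\mc{C}$ and 2-cells $\mu$, $\lambda$, subject to these axioms.\\[0.1cm]
\textbf{(S1)} The canonical map $\s X\amalg\s Y\to\s(X\amalg Y)$ is always a weak equivalence.\\
\textbf{(S2)} $\s$ is a relative functor.\\
\textbf{(S3)} $\mu:\s\D\dto\s\s'$ is invertible.\\
\textbf{(S4)} $\lambda:\s c\dto 1$ is invertible, and both $\lambda\s\circ\mu(\Delta\times-)$ and $\s\lambda'\circ\mu(-\times\Delta)$ equal $1_{\s}$.\\
\textbf{(S5)} $\s$ sends the map $cA\to A\otimes\Delta[1]$ induced by $d^0$ to a weak equivalence, for all $A$.
\end{defi}

Until the end of \S\ref{direct} we fix such a structure on a relative category closed by coproducts. We put $\mc{S}=\s^{-1}\mc{W}$.

\begin{lema}\label{rows}
If all rows, or all columns, of a bisimplicial map $F$ are in $\mc{S}$, then $\D F$ and $\s'F$ are in $\mc{S}$. Moreover $\mc{S}$ contains the homotopy equivalences.
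\end{lema}

\begin{proof}
By (S3) and saturation, $\D F\in\mc{S}$ if and only if $\s'F\in\mc{S}$. If the rows are in $\mc{S}$ then $\s'F\in\mc{S}$ by (S2). The case of columns follows, since exchanging the two indices does not change $\D F$.

The end inclusion $X\to X\otimes\Delta[1]$ induced by $d^0$ is the diagonal of a map with rows $cX_n\to X_n\otimes\Delta[1]$, so it is in $\mc{S}$ by (S5). Hence $\gamma\s$ inverts the projection $X\otimes\Delta[1]\to X$, which is a retraction of both end inclusions. Therefore $\gamma\s$ identifies homotopic maps, and inverts homotopy equivalences.
\end{proof}

\begin{prop}\label{simple}
The functor $\s$ is left adjoint to $c$ in $\Rel$. Consequently the maps $\kappa:\coprod_\omega\s X^\omega\to\s(\coprod_\omega X^\omega)$ are weak equivalences, and $\mc{S}$ is closed by coproducts.
\end{prop}

\begin{proof}
Apply $\s'$ to \eqref{dec}. By Lemma \ref{rows}, $\s'a$ is a pointwise weak equivalence and $\s'b\in\mc{S}$. So
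$$\eta=\s'b\circ(\lambda'\circ\s'a)^{-1}:1\dto c\s$$
is defined, and $\s\eta$ is invertible. Hence $\lambda\s\circ\s\eta$ is invertible. On constant objects $a$ and $b$ are identities, so $c\lambda\circ\eta c=1$. Now apply Lemmas \ref{pare} and \ref{coproducts}.
\end{proof}

\begin{cor}\label{tensor}
If $K$ is weakly contractible, then $A\otimes K\to cA$ is in $\mc{S}$ for every $A$.
\end{cor}

\begin{proof}
The functor $A\otimes-$ preserves homotopies, coproducts and diagonals. So Lemma \ref{contractible} applies to the class of maps that it sends to $\mc{S}$.
\end{proof}

\subsection{A simple functor yields all homotopy colimits.}\label{direct}

\begin{proof}[\textbf{Proof of Theorem \ref{characterization}, ii$\,\Rightarrow\,$i}]
We apply Proposition \ref{criterion} to $H_J=\s\amalg^J$. Let $R:\mc{C}^J\to\mc{C}^J$ be given by $RX(j)=\s(BX(j))$. Both functors are relative, by (S2) and because $\mc{W}$ is closed by coproducts. From \eqref{bar} we obtain natural transformations
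$$(\s c)^J\xleftarrow{\ \s\rho\ }R\xrightarrow{\ \s\psi\ }c_JH_J ,$$
and $\s\rho$ is a pointwise weak equivalence by Lemma \ref{rows}. Let $\pi:\amalg^Jc_JA=A\otimes\N(J)\to cA$ be the projection, and put
$$\alpha_J=\lambda\circ\s\pi,\qquad \beta_J=\s\psi\circ(\lambda^J\circ\s\rho)^{-1}.$$
On constant diagrams $\pi\psi=\rho$, which gives (a).

To prove (b), let $f:I\to J$ be homotopy right cofinal. If we discard the invertible factors of $h(f)$, there remains the natural transformation $\s g$, where $g:\amalg^If^\ast RX\to cH_JX$ is $\s\psi$ on each summand. So we must show that $g\in\mc{S}$ for each $X:J\to\mc{C}$. Consider the bisimplicial object $Z=\amalg^If^{\ast}BX$, that is,
$$Z_{n,m}=\coprod_{i_0\to\cdots\to i_n}\ \ \coprod_{j_0\to\cdots\to j_m\to f(i_0)}X(j_0),$$
and the map $\varphi:Z\to\Delta\times\amalg^JX$ that remembers only the chain $j_0\to\cdots\to j_m$. Then $g$ is the composite
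$$\amalg^If^\ast RX\xrightarrow{\ \kappa\ }\s'Z\xrightarrow{\ \s'\varphi\ }cH_JX .$$
The map $\kappa$ is a pointwise weak equivalence by Proposition \ref{simple}, so it is in $\mc{S}$. The $m$-th column of $\varphi$ is the projection
$$\coprod_{j_0\to\cdots\to j_m}X(j_0)\otimes\N(j_m/f)\longrightarrow\coprod_{j_0\to\cdots\to j_m}cX(j_0),$$
which is in $\mc{S}$ by Corollary \ref{tensor} and Proposition \ref{simple}. Hence $\s'\varphi\in\mc{S}$ by Lemma \ref{rows}, and (b) holds.

Thus $\s\amalg^I$ is a realizable homotopy colimit. The last assertion of the theorem follows from the uniqueness of adjoints.
\end{proof}

\subsection{Homotopy colimits yield a simple functor.}

\begin{proof}[\textbf{Proof of Theorem \ref{characterization}, i$\,\Rightarrow\,$ii}]
Let $\s=\hocolim_{\simp}$ and let $\lambda$ be its counit. Then (S2) holds by definition, and (S1) by Lemma \ref{coproducts}.

(S3) The composite $\s\s'$ is left adjoint to $c'c$, so it is a realizable homotopy colimit of shape $\simp\times\simp$. Its counit is $\varepsilon=\lambda\circ\s c\lambda=\lambda\circ\lambda\s c$. The diagonal $d:\simp\to\simp\times\simp$ is homotopy right cofinal. Indeed, its undercategories are opposite to the categories of simplices of the $\Delta[n]\times\Delta[m]$, and a simplicial set is weakly equivalent to the nerve of its category of simplices (\cite[\S 18.9]{H}). So $\mu=h(d):\s\D\dto\s\s'$ is invertible.

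(S4) The functor $p:\simp\to[0]$ is homotopy right cofinal, since $\simp$ has an initial object. Choosing $\hocolim_{[0]}=1$, we see that $\lambda=h(p)$ is invertible. Let $\theta:\s\dto\s$ be either composite in (S4). Then $\theta c$ is $\lambda\s c\circ\mu c'c$ or $\s c\lambda\circ\mu c'c$. In both cases $\lambda\circ\theta c=\varepsilon\circ\mu c'c=\lambda$ by \eqref{hfcounit}, and so $\theta=1$ by \eqref{mates}.

(S5) The functor $-\otimes\Delta[n]$ is left adjoint to $X\mapsto X_n$, and both are relative. In the localized categories we therefore have bijections
$$\Hom(\s(A\otimes\Delta[n]),A')\cong\Hom(A\otimes\Delta[n],cA')\cong\Hom(A,A'),$$
natural in $[n]$ and $A'$. The last term is constant in $[n]$. By Yoneda's lemma and saturation, $\s(A\otimes-)$ sends every map $\Delta[m]\to\Delta[n]$ to a weak equivalence.
\end{proof}

\section{The Bousfield-Kan formula is realizable.}

As in \cite{RG} we use the conventions of \cite{H}, so model categories are bicomplete and have functorial factorizations. Fix a functorial cofibrant replacement $Q$ and a functorial cosimplicial frame $A\mapsto\widetilde{A}$.

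\begin{thm}\label{BK}
In every model category $\mc{M}$, the corrected Bousfield-Kan formula
$$H_IX=\int^i\widetilde{QX}(i)\otimes\N(i/I)^{\circ}$$
defines realizable homotopy colimits, and they are invariant under homotopy right cofinal functors.
\end{thm}

Together with Proposition \ref{derived}, this gives the

\begin{cor}\label{derivedBK}
The functor $\mc{M}^I[\mc{W}^{-1}]\to\mc{M}[\mc{W}^{-1}]$ induced by $H_I$ is an absolute left derived functor of $\colim_I$.
\end{cor}

\subsection{Reminder of resolutions and weights.}\mbox{}\\[0.2cm]
\indent A cosimplicial object $U$ of $\mc{M}$ defines a functor $U\otimes-$ from simplicial sets to $\mc{M}$, left adjoint to $\mc{M}(U,-)$, with $U\otimes\Delta[n]=U^n$. A \textit{resolution} of an object $A$ is a Reedy cofibrant $U$ with a degreewise weak equivalence $U\to cA$ to the constant cosimplicial object. It has \textit{augmentations} $U\otimes K\to U^0\to A$. A resolution of a diagram $Y:I\to\mc{M}$ is a family of resolutions $U(i)\to cY(i)$ functorial in $i$. All we need about $Q$ and the frame is that $\widehat{A}=\widetilde{QA}$ is a resolution of $A$, functorial in $A$.

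A \textit{weight} on $I$ is a functor from $I^\circ$ to simplicial sets. Weights form a simplicial model category with pointwise weak equivalences and fibrations. The representable weights $I(\cdot,i)$ are cofibrant, and so is $E_I=\N(\cdot/I)^{\circ}$, whose values are weakly contractible (\cite[\S\S 11.6, 11.7, 14.8]{H}). We also use three standard facts.\\[0.1cm]
\textbf{(M1)} If $U$ is a resolution, $\mc{M}(U,-)$ preserves fibrations and trivial fibrations. If $A$ is fibrant, $\mc{M}(-,A)$ sends degreewise weak equivalences between resolutions to weak equivalences (\cite[\S 16.5]{H}).\\
\textbf{(M2)} If $P$ is a cofibrant weight, $P\times\Delta[\cdot]$ is a resolution of $P$. Left Quillen functors preserve resolutions of cofibrant objects (\cite[\S\S 16.1, 16.2]{H}).\\
\textbf{(M3)} A natural transformation between left Quillen functors is a weak equivalence on cofibrant objects if its conjugate between the right adjoints is one on fibrant objects (\cite[Corollary 1.4.4]{Ho}).\\[0.1cm]
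\indent For a resolution $U$ of $Y:I\to\mc{M}$ and a weight $P$ on $I$, put $U\otimes_IP=\int^iU(i)\otimes P(i)$. Thus $H_IX=\widehat{X}\otimes_IE_I$. A cocone $\varphi:Y\to c_IA$ induces a map
$$\varphi^U:U\otimes_IE_I\longrightarrow A,$$
whose components are the augmentations $U(i)\otimes E_I(i)\to Y(i)$ followed by $\varphi_i$. The following properties are well known (cf.\ \cite{DuU}, \cite{Ga}, \cite[\S 19.4]{H}).

\begin{lema}\label{weights}
Let $U$ and $U'$ be resolutions of $I$-diagrams $Y$ and $Y'$ in a model category.
\begin{compactitem}
\item[\textbf{i.}] $U\otimes_I-$ is a left Quillen functor.
\item[\textbf{ii.}] A pointwise weak equivalence $U\to U'$ induces a weak equivalence $U\otimes_IP\to U'\otimes_IP$ for each cofibrant weight $P$.
\item[\textbf{iii.}] For a cocone $\varphi$ on $Y$, whether $\varphi^U$ is a weak equivalence does not depend on $U$.
\end{compactitem}
\end{lema}

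\begin{proof}
The right adjoint of $U\otimes_I-$ sends $A$ to the weight $i\mapsto\mc{M}(U(i),A)$. So \textbf{i} follows from (M1), and \textbf{ii} from (M1) and (M3). For \textbf{iii}, let $\Gamma$ be a functorial Reedy cofibrant replacement. Then $U\leftarrow\Gamma U\to\Gamma cY$ are pointwise weak equivalences of resolutions, and they commute with the maps to $cY$. By \textbf{ii}, $\varphi^U$ is a weak equivalence if and only if $\varphi^{\Gamma cY}$ is.
\end{proof}

\subsection{The Bousfield-Kan formula satisfies the criterion.}

\begin{proof}[\textbf{Proof of Theorem \ref{BK}}]
Let $\alpha_J:H_Jc_JA\to A$ be the map given by the augmentations of $\widehat{A}$. Let $P_j$ be a cofibrant replacement of the weight $J(\cdot,j)\times E_J$, functorial in $j\in J$. The projections give maps
$$J(\cdot,j)\xleftarrow{\ p_j\ }P_j\xrightarrow{\ q_j\ }E_J,$$
natural in $j$, and $p_j$ is a weak equivalence. For $X:J\to\mc{M}$ write $L$ for the left Quillen functor $\widehat{X}\otimes_J-$, and put $RX(j)=L(P_j)$. Both $H_J$ and $R$ are relative functors by Lemma \ref{weights}.\textbf{ii}. We have $L(E_J)=H_JX$, and $L(J(\cdot,j))=\widehat{X}(j)^0$ maps to $X(j)$ by a natural weak equivalence. So applying $L$ gives natural transformations
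$$X\xleftarrow{\ \rho\ }RX\xrightarrow{\ \psi\ }c_JH_JX,$$
where $\rho$ is a pointwise weak equivalence. Put $\beta_J=\psi\circ\rho^{-1}$. We check the conditions of Proposition \ref{criterion}.

If $X=c_JA$, both $\rho_j$ and $\alpha_J\psi_j$ are given by the augmentations $\widehat{A}\otimes P_j(k)\to A$, for $k\in J$. This proves (a).

To prove (b), let $f:I\to J$ be homotopy right cofinal. Fix $X$, and consider the diagram $Y=f^\ast RX$ with its cocone $\varphi=f^\ast\psi:Y\to c_IH_JX$. Up to the invertible factor $H_If^{\ast}\rho$, the 2-cell $h(f)$ is the natural transformation whose value at $X$ is $\alpha_I\circ H_I\varphi=\varphi^{\widehat{Y}}$. We must show that this map is a weak equivalence, and by Lemma \ref{weights}.\textbf{iii} we may replace $\widehat{Y}$ with any resolution of $Y$. By (M2) we may take $U(i)=L(P_{f(i)}\times\Delta[\cdot])$. As $L$ preserves colimits, $\varphi^U$ is then the image under $L$ of the map of weights
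$$V=\int^iP_{f(i)}\times E_I(i)\longrightarrow E_J$$
induced by the $q_{f(i)}$. Now apply parts \textbf{i} and \textbf{ii} of Lemma \ref{weights} in the model category of weights on $J$, to the map of resolutions $p_{f(i)}\times\Delta[\cdot]$. They show that $V$ is cofibrant and weakly equivalent to
$$\int^iJ(\cdot,f(i))\times E_I(i)\cong\N(\cdot/f)^{\circ}.$$
This isomorphism holds because $E_I$ is $\coprod_{i_0\to\cdots\to i_n}I(\cdot,i_0)$ in degree $n$, so that the coend is $\coprod_{i_0\to\cdots\to i_n}J(\cdot,f(i_0))$ in degree $n$. By the hypothesis on $f$, the values of $V$ are therefore weakly contractible, as are those of $E_J$. Hence $V\to E_J$ is a weak equivalence between cofibrant weights, and $L$ preserves it.
\end{proof}

\begin{obs}
In both theorems $h(f)$ is represented by the usual map $H_If^\ast X\to H_JX$ induced by $f$. Indeed, that map commutes with the augmentations on constant diagrams, so it satisfies \eqref{hfcounit}. The classical form of the cofinality theorem is thus included in the above proofs.
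\end{obs}

\begin{thebibliography}{Du2}

\bibitem[A]{A} K. Arakawa, \textit{Homotopy limits and homotopy colimits of chain complexes}, arXiv:2310.00201.

\bibitem[AO]{AO} S. Arkhipov and S. {\O}rsted, \textit{Homotopy (co)limits via homotopy (co)ends in general combinatorial model categories}, arXiv:1807.03266.

\bibitem[BK]{BK} A. K. Bousfield and D. M. Kan, \textit{Homotopy limits, completions and localizations}, Lecture Notes in Math. 304, Springer, 1972.

\bibitem[C]{C} D.-C. Cisinski, \textit{Higher categories and homotopical algebra}, Cambridge Univ. Press, 2019.

\bibitem[Du1]{DuU} D. Dugger, \textit{Universal homotopy theories}, Adv. Math. 164 (2001), 144--176.

\bibitem[Du2]{Du} D. Dugger, \textit{A primer on homotopy colimits}, unpublished notes.

\bibitem[Ga]{Ga} N. Gambino, \textit{Weighted limits in simplicial homotopy theory}, J. Pure Appl. Algebra 214 (2010), 1193--1199.

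\bibitem[GJ]{GJ} P. G. Goerss and J. F. Jardine, \textit{Simplicial homotopy theory}, Progr. Math. 174, Birkh\"auser, 1999.

\bibitem[H]{H} P. S. Hirschhorn, \textit{Model categories and their localizations}, Math. Surveys Monogr. 99, Amer. Math. Soc., 2003.

\bibitem[Ho]{Ho} M. Hovey, \textit{Model categories}, Math. Surveys Monogr. 63, Amer. Math. Soc., 1999.

\bibitem[K]{K} D. M. Kan, \textit{On c.s.s. complexes}, Amer. J. Math. 79 (1957), 449--476.

\bibitem[L]{L} J. Lurie, \textit{Kerodon}, \texttt{https://kerodon.net}.

\bibitem[ML]{ML} S. Mac Lane, \textit{Categories for the working mathematician}, 2nd ed., Springer, 1998.

\bibitem[R1]{R} B. Rodr\'iguez Gonz\'alez, \textit{Simplicial descent categories}, arXiv:0808.3684.

\bibitem[R2]{RG} B. Rodr\'iguez Gonz\'alez, \textit{Realizable homotopy colimits}, arXiv:1104.0646. A revised version appeared in Theory Appl. Categ. 29 (2014), 609--634.

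\bibitem[S]{S} M. Shulman, \textit{Homotopy limits and colimits and enriched homotopy theory}, arXiv:math/0610194.

\end{thebibliography}

\end{document}
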